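\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathcal N}
\newcommand{\Ds}{D_{\mathrm s}}
\newcommand{\bi}{\gamma_{\mathrm{BI}}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\title{Degenerate frusta and the spectral dimension\\ of curved spin foams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectral dimension of $\N$-periodic spin foam frusta was computed numerically in~\cite{JST} for $\N\le2$ and a finite spin cut-off. This led to the conjecture of a phase transition whose location depends on Newton's constant $G$ and the cosmological constant $\Lambda$. We determine the expected return probability of the same semi-classical model up to constant factors, for every even $\N$, all diffusion times and all large cut-offs. The bounds are uniform in $G$, $\Lambda$ and the Barbero-Immirzi parameter, which rules out the conjectured dependence. The state sum is governed by nearly degenerate frusta whose spins solve Pell equations. As a result, the spectral dimension tends to four at large scales for every face amplitude parameter $\alpha$. A reduced dimension $2+24\N^4(\alpha-\frac23)$ appears instead as the scaling exponent at small scales. In particular, at the transition point $\alpha=\frac23$ the dimension flows from four to two for every even $\N$. Since the semi-classical amplitude is singular on degenerate frusta, we also solve a family of regulated models. One of them obeys the formula proposed in~\cite{JST}, and in all of them the scaling exponents are independent of the couplings.
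\end{abstract}

\section{Introduction}

The spectral dimension measures how a diffusing test field spreads on a geometry. It can be defined in discrete and continuum approaches to quantum gravity alike, and in many of them it decreases from four at large scales to about two at small scales~\cite{Carlip,AJL,LR}. In spin foam models~\cite{Perez} it is hard to compute, because a non-local observable has to be summed against oscillating amplitudes.

Calcagni, Oriti and Th\"urigen observed that a superposition of lattices with a power-law weight produces a dimensional flow~\cite{COT}. Steinhaus and Th\"urigen found this mechanism in the Euclidean EPRL-FK model~\cite{EPRL,FK} restricted to flat, $\N$-periodic cuboids~\cite{ST}. Jercher, Steinhaus and Th\"urigen~\cite{JST} then included curvature by passing to the spin foam frusta of~\cite{BKR,BRS}. Neglecting oscillations, and assuming that the Laplacian scales like the inverse of the average spin, they obtained the estimate
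\begin{equation}\label{eq:estimate}
\Ds\approx2\big((9-12\alpha)\N^4-2\N\big)
\end{equation}
for the intermediate dimension, where $\alpha$ parametrizes the face amplitude. Their numerical results at $\N=2$, the first case with Regge curvature, disagree with this estimate and depend strongly on $G$ and $\Lambda$. They expected the intermediate regime to extend to arbitrarily large scales once the cut-off is removed. For $\N\to\infty$ they conjectured a phase transition on a non-trivial surface $\alpha=\alpha_*(G,\bi,\Lambda)$, with $\bi$ the Barbero-Immirzi parameter; see also~\cite{Jercher}.

Three questions were left open in~\cite{JST}: the form of the intermediate regime for $\N\ge2$ without cut-off, the location of the transition, and the dimension at the transition. To our knowledge they have remained open. We answer them here for the amplitudes and the Laplacian used in that work.

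Our main result, Theorem~\ref{thm:main}, reduces the state sum to a one-dimensional integral, up to factors which do not depend on the couplings. The intermediate dimension is
\begin{equation}\label{eq:answer}
D_*=2+24\,\N^4\Big(\alpha-\frac23\Big)
\end{equation}
whenever this number lies in $[0,4]$. It is attained, as a mean over logarithmic scales, at diffusion times \emph{below} the smallest spin. The critical surface is therefore the hyperplane $\alpha_*=\frac23$.

The difference from \Eq{eq:estimate} comes from frusta of almost vanishing height. There the Hessian of the vertex amplitude degenerates, and the Laplacian grows with the spins. That high powers of a semi-classical amplitude are dominated by its caustics is an idea due to Berry~\cite{Berry}. Here the discreteness of the spins decides how closely the caustic is approached. As the semi-classical approximation is unreliable in that region, we treat at the same time a family of models in which the singularity is regulated. The most strongly regulated one obeys \Eq{eq:estimate}, with all oscillations included.

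In Sec.~\ref{sec:setup} we define the model. Sec.~\ref{sec:estimates} contains four estimates, which we combine in Sec.~\ref{sec:results} to obtain the spectral dimension. In Sec.~\ref{sec:discussion} we discuss the thermodynamic limit and the relation to the numerical results, and we conclude in Sec.~\ref{sec:conclusions}.

\section{Periodic frusta and their spectral dimension}\label{sec:setup}

We recall the amplitudes of~\cite{BKR,BRS} and the Laplacian of~\cite{JST}. Only the regulator in Sec.~\ref{sec:sum} is an addition.

\subsection{Semi-classical amplitudes}

For rational $\bi\in(0,1)$ the allowed spins are the positive multiples of a fixed number, which is $\frac32$ for $\bi=\frac13$. We measure spins and diffusion time in this unit and absorb it into $G$ and $\Lambda$. All spins are then positive integers.

A hyperfrustum is labelled by the face areas $j,j'$ of its two cubes and the area $k$ of its trapezoids, subject to $|j-j'|\le\sqrt8\,k$. Its shape is described by
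\begin{equation}
K=\sqrt{1-\frac{(j-j')^2}{8k^2}},\qquad Q=2+\frac{j+j'}{2k},\qquad \cos\phi=\frac{j'-j}{4k},
\end{equation}
so that $\sin^2\phi=(1+K^2)/2\in[\frac12,1]$. With $\cos\theta=\cot\phi$, its $4$-volume, height and Regge action are
\begin{gather}
v=\tfrac12k(j+j')K,\qquad H=\frac{2kK}{\sqrt j+\sqrt{j'}},\label{eq:vH}\\
S=6(j-j')\Big(\frac\pi2-\theta\Big)+12k\Big(\frac\pi2-\arccos(\cos^2\theta)\Big).\label{eq:S}
\end{gather}
The proofs use only that $S$ is real and homogeneous of degree one. The determinant of the Hessian is
\begin{equation}\label{eq:det}
\begin{split}
\mathcal D=|\mathcal D|e^{i\chi}={}&16(jj')^3k^{15}K\,(K-iK^2+iQ)^3(1+K^2-2Q)^3\\
&\times(K+i)^6(K-3i)^2\big(1+3K^2-2Q-2iK(Q-1)\big)^3 .
\end{split}
\end{equation}
Up to a positive constant, the vertex amplitude dressed with its face and edge amplitudes is $\hat{\mathcal A}=\mathcal EF$, where\footnote{In~\cite{BKR} the term $2k\sin^2\phi$ reads $2k(1+\cos^2\phi)$. Our arguments apply to both versions.}
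\begin{align}
\mathcal E&=\frac{(jj')^{3\alpha+3/2}\,k^{6\alpha}}{|\mathcal D|}\Big[k\sin^2\phi\,\big(j+j'+2k\sin^2\phi\big)^2\Big]^3,\label{eq:E}\\
F&=\cos\Big(\frac{\bi S-\Lambda v}{G}\Big)-\cos\Big(\frac SG-\chi\Big).\label{eq:F}
\end{align}

\subsection{Laplacian and return probability}

An $\N$-periodic configuration consists of spins $(j_n,k_n)$ with $n\in\mathbb Z_\N$. The $n$th slice of the infinite hypercubic lattice is filled with hyperfrusta $(j_n,j_{n+1},k_n)$, whose quantities carry the index $n$. The Laplacian assigns the mass $v_n$ to a dual vertex. To a dual edge it assigns the ratio of the $3$-volume to the dual length, which is
\begin{equation}\label{eq:ab}
a_n=\frac{2j_n^{3/2}}{H_{n-1}+H_n},\qquad
b_n=\frac{4k_n\sin^2\phi_n}{3K_n}\,\frac{j_n+\sqrt{j_nj_{n+1}}+j_{n+1}}{(\sqrt{j_n}+\sqrt{j_{n+1}})^2}
\end{equation}
between the slices $n-1$ and $n$, and within the slice $n$, respectively.

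At momentum $p\in[-\pi,\pi]^4$, the eigenvalues $\omega_1(p)\le\dots\le\omega_\N(p)$ of $-\Delta$ are the min-max values of the quotient\footnote{The momentum space matrix displayed in~\cite{JST} uses the rate $a_{n+1}/v_n$ for both directions of an edge. This amounts to replacing $(a_{n+1},b_n,v_n)$ by $(a_{n+1}/v_n,b_n/v_n,1)$. \Eq{eq:comparison} and all our results hold for that matrix as well.}
\begin{equation}\label{eq:Rayleigh}
\frac{\sum_na_n|f_n-f_{n-1}|^2+E(p)\sum_nb_n|f_n|^2}{\sum_nv_n|f_n|^2},\qquad E(p)=\sum_{i=1}^3(2-2\cos p_i).
\end{equation}
Here $f_{n+\N}=e^{ip_0}f_n$ and the sums run over one period. The return probability is
\begin{equation}\label{eq:P}
P(\tau)=\frac1\N\int\frac{\dd^4p}{(2\pi)^4}\sum_{i=1}^\N e^{-\tau\omega_i(p)} .
\end{equation}

\subsection{State sum and degenerate frusta}\label{sec:sum}

The amplitude diverges like $1/K$ as the height goes to zero. On integer spins it stays finite, because
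\begin{equation}\label{eq:Pell}
m=8k^2-(j-j')^2=8k^2K^2
\end{equation}
is a positive integer. Thus $K\ge1/(\sqrt8\,k)$, and this order is attained by solutions of the Pell equation~(\ref{eq:Pell}) with fixed $m$.

To control the role of these frusta, fix $\sigma\in[0,1]$, $0<\varepsilon\le\frac1{200}$, and a function $\vartheta$ with
\begin{equation}
\vartheta(z)=1\quad\text{for }z\ge\varepsilon,\qquad 0\le\vartheta(z)\le z/\varepsilon\quad\text{for }z<\varepsilon .
\end{equation}
The factor $\vartheta(Kk^\sigma)$ removes the frusta with $K<\varepsilon k^{-\sigma}$, or caps their amplitude. For $\sigma=1$ it equals one identically. We define
\begin{equation}\label{eq:Z}
W=\prod_{n\in\mathbb Z_\N}\big[\vartheta(K_nk_n^\sigma)\,\hat{\mathcal A}_n\big]^M,\qquad
Z_J(\tau)=\sum_{j_n,k_n\le J}W\,P(\tau).
\end{equation}
Then $Z_J(0)$ is the partition function, $\langle P(\tau)\rangle=Z_J(\tau)/Z_J(0)$, and the spectral dimension is
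\begin{equation}
\Ds^J(\tau)=-2\,\frac{\dd\log Z_J(\tau)}{\dd\log\tau}.
\end{equation}

Throughout, we assume
\begin{equation}\label{eq:assumptions}
\N\ge2,\qquad M\text{ even},\qquad M\ge4\N,
\end{equation}
and write $V=M\N$ for the number of vertices. In particular $W\ge0$. The model of~\cite{JST} is the case $\sigma=1$, $M=\N^3$, which satisfies \Eq{eq:assumptions} for every even $\N$.

We write $X\lesssim Y$ if $X\le CY$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Constants may depend on $\N,M,\alpha,\sigma,\varepsilon$. They never depend on the spins, on $\tau$ and $J$, or on $(G,\bi,\Lambda)$. Finally, $x_+=\max(x,0)$.

\section{Uniform estimates for frusta}\label{sec:estimates}

The state sum contains very anisotropic configurations, for which a uniform rescaling of the spins gives no information. In this section we derive bounds that cover them as well.

\subsection{Size and phase of the amplitude}

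\begin{lemma}\label{lem:amplitude}
Let $\rho=\max(j,j',k)$ and $\beta=3\alpha-\frac32$. Then
\begin{equation}
\mathcal E\asymp\frac{(jj'k^2)^\beta}{\rho^3K}.
\end{equation}
If $K\le\frac1{18}$, then $|\cos\chi|\le\frac12$.
\end{lemma}

\begin{proof}
We have $Q\ge2$, $Q\asymp\rho/k$ and $0<K\le1$. The three brackets in \Eq{eq:det} that contain $Q$ have modulus $\lesssim Q$. Each also has modulus at least $Q-1$. For the first two this is immediate. For the last one, use the imaginary part if $K\ge\frac12$ and the real part if $K\le\frac12$. Hence $|\mathcal D|\asymp(jj')^3k^6\rho^9K$. The square bracket in \Eq{eq:E} is $\asymp k\rho^2$, which gives the first claim.

For $K\le\frac12$, adding the arguments of the factors in \Eq{eq:det} gives, modulo $2\pi$,
\[
\chi=-\frac\pi2-3\arctan\frac K{Q-K^2}-6\arctan K+2\arctan\frac K3+3\arctan\frac{2K(Q-1)}{2Q-1-3K^2}.
\]
Each arctangent lies in $[0,K]$, so $|\cos\chi|\le9K$.
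\end{proof}

\subsection{Curvature oscillations}

Clearly $|F|\le2$. A lower bound has to allow for resonances between the couplings and the lattice of spins. We obtain one by dilating a configuration until all its phases recur.

\begin{lemma}\label{lem:dilation}
There is an integer $T$, depending only on $\N$, with the following property. For any couplings and any configuration with all $K_n\le\frac1{18}$, there is an integer $1\le t\le T$ such that multiplying all spins by $t$ gives $F_n\ge\frac13$ for all $n$.
\end{lemma}

\begin{proof}
Put $s_n=S_n/G$ and $u_n=\Lambda v_n/G$. A dilation leaves $K_n$ and $\chi_n$ unchanged and turns $F_n$ into
\[
F_n(t)=\cos(t\bi s_n-t^2u_n)-\cos(ts_n-\chi_n).
\]
Divide $\mathbb R/2\pi\mathbb Z$ into $200$ equal arcs, each shorter than $\frac1{30}$. Colour an integer $l$ by the list of arcs containing the $3\N$ numbers $ls_n$, $l\bi s_n$ and $l^2u_n/2$. By van der Waerden's theorem~\cite{vdW} there is $T$ such that every colouring of $\{1,\dots,T\}$ with $200^{3\N}$ colours contains a monochromatic progression $l-t,\,l,\,l+t$ with $t\ge1$. Then $ts_n$ and $t\bi s_n$ lie within $\frac1{30}$ of $2\pi\mathbb Z$, and
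\[
t^2u_n=\big[(l+t)^2-2l^2+(l-t)^2\big]u_n/2
\]
lies within $\frac2{30}$ of $2\pi\mathbb Z$. By Lemma~\ref{lem:amplitude}, $F_n(t)\ge1-\frac3{30}-\frac12-\frac1{30}>\frac13$.
\end{proof}

This derivation of quadratic recurrence from van der Waerden's theorem is classical~\cite{Furstenberg}. Quantitative versions are discussed in~\cite{CLR}.

\subsection{Counting nearly degenerate frusta}

For $x=|j-j'|$ we use the coordinates
\begin{equation}\label{eq:cone}
\xi=\sqrt8\,k-x,\qquad\zeta=\sqrt8\,k+x,\qquad\text{so that}\qquad K^2=\frac{\xi\zeta}{8k^2}=\frac{4\xi\zeta}{(\xi+\zeta)^2}.
\end{equation}
The next lemma is a standard property of lattices arising from real quadratic fields.

\begin{lemma}\label{lem:lattice}
A rectangle of area $A$ with sides parallel to the $\xi$ and $\zeta$ axes contains $\lesssim1+A$ points $(x,k)\in\mathbb Z^2$. There is an absolute constant $C_0\ge1$ such that it contains $\gtrsim A$ such points if $A\ge C_0$.
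\end{lemma}

\begin{proof}
The map $(x,k)\mapsto(3x+8k,\,x+3k)$ is a bijection of $\mathbb Z^2$. It acts as $(\xi,\zeta)\mapsto(\xi/\eta,\eta\zeta)$ with $\eta=3+\sqrt8$. A suitable power of it sends the rectangle to one of the same area whose side ratio lies in $[1/\eta,\eta]$. For rectangles of bounded side ratio, both bounds hold in any fixed lattice.
\end{proof}

\subsection{Return probability of a single configuration}

Let $R$ be the largest spin of a configuration. We measure its distortion by
\begin{equation}\label{eq:distortion}
q=\frac R{\min_nj_n},\qquad d=\frac R{\min_nk_n},\qquad y_n=\max(1,K_nk_n^\sigma),
\end{equation}
and set $y=\max_ny_n$ and $\Omega=\max(q,d,y)$. All these numbers are at least one.

\begin{lemma}\label{lem:heat}
Every configuration satisfies
\begin{equation}\label{eq:Pupper}
P(\tau)\lesssim q\,d^4y^4\,\big(1+\tau R^{2\sigma-1}\big)^{-2}.
\end{equation}
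If all spins are $\asymp r$ and all $K_n\asymp r^{-\sigma}$, then $P(\tau)\asymp(1+\tau r^{2\sigma-1})^{-2}$.
\end{lemma}

\begin{proof}
Let $A_-=\min a_n/\max v_n$ and $A_+=\max a_n/\min v_n$. Let $B_-$ and $B_+$ be the minimum and maximum of $b_n/v_n$. Denote by $e_i(p_0)$ the numbers $2-2\cos\frac{p_0+2\pi l}\N$, $l\in\mathbb Z_\N$, in increasing order. The min-max principle applied to \Eq{eq:Rayleigh} gives
\begin{equation}\label{eq:comparison}
A_-e_i(p_0)+B_-E(p)\le\omega_i(p)\le A_+e_i(p_0)+B_+E(p).
\end{equation}
With $g(s)=\int_{-\pi}^\pi\frac{\dd p}{2\pi}e^{-s(2-2\cos p)}\asymp(1+s)^{-1/2}$, it follows that
\[
g(\tau A_+)\,g(\tau B_+)^3\le P(\tau)\le g(\tau A_-)\,g(\tau B_-)^3 .
\]

Put $\bar K=\max K_n$. Eqs.~(\ref{eq:vH}) and~(\ref{eq:ab}) give
\[
v_n\le R^2\bar K,\qquad H_n\le\sqrt{qR}\,\bar K,\qquad a_n\ge\frac R{q^2\bar K},\qquad\frac{b_n}{v_n}\asymp\frac1{(j_n+j_{n+1})K_n^2}.
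\]
Thus $A_-\ge1/(q^2R\bar K^2)$ and $B_-\gtrsim1/(R\bar K^2)$. Moreover $\bar K\le yd\,R^{-\sigma}$. \Eq{eq:Pupper} follows because $(1+s/z)^{-1}\le z(1+s)^{-1}$ for $z\ge1$. Under the hypothesis of the second claim, the same formulas give $A_\pm\asymp B_\pm\asymp r^{2\sigma-1}$.
\end{proof}

\section{Spectral dimension at higher periodicity}\label{sec:results}

We first evaluate the state sum for all $\sigma$ and read off the intermediate dimension. We then remove the cut-off in the unregulated model.

\subsection{Reduction to a one-dimensional integral}

Define the exponents
\begin{equation}\label{eq:exponents}
\lambda=12\alpha-9+\sigma,\qquad\nu=(2-2\sigma)\N+(2\sigma-1)_+,\qquad\Gamma=\lambda V+\nu .
\end{equation}
They describe the configurations with spins of order $r$ and $K_n$ of order $r^{-\sigma}$. As we will see, there are about $r^\nu$ of these, and each vertex contributes $r^\lambda$.

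\begin{theorem}\label{thm:main}
Assume \Eq{eq:assumptions}, and let $\alpha\in\mathbb R$ and $\sigma\in[0,1]$. There is $J_0=J_0(\N,\sigma)\ge2$ such that for all $J\ge J_0$, all $\tau\ge0$ and all $(G,\bi,\Lambda)$,
\begin{equation}\label{eq:main}
Z_J(\tau)\asymp I_J(\tau):=\int_1^J\frac{\dd r}r\,\frac{r^\Gamma}{(1+\tau r^{2\sigma-1})^2}.
\end{equation}
For every $\Omega_0\ge1$, the configurations with $\Omega\ge\Omega_0$ contribute $\lesssim\Omega_0^{-1/4}I_J(\tau)$ to $Z_J(\tau)$.
\end{theorem}

\begin{proof}
The function $h(r)=r^\Gamma(1+\tau r^{2\sigma-1})^{-2}$ changes by a bounded factor when $r$ does, uniformly in $\tau$. Hence $I_J\asymp\sum h(r)$, where $r\le J$ runs over the powers of two. We prove the last assertion of the theorem first. For $\Omega_0=1$ it is the upper bound in \Eq{eq:main}.

\paragraph{Weight of a configuration.}
Since $\vartheta(K_nk_n^\sigma)/K_n\le k_n^\sigma/(\varepsilon y_n)$, Lemma~\ref{lem:amplitude} gives $W\lesssim U^M\prod_ny_n^{-M}$, where
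\[
U=\prod_n\frac{(j_nj_{n+1}k_n^2)^\beta k_n^\sigma}{\rho_n^3}=X^{2\beta}\,Y^{2\beta+\sigma}\prod_n\rho_n^\lambda,\qquad
X=\prod_n\frac{j_{n+1}}{\rho_n},\quad Y=\prod_n\frac{k_n}{\rho_n}.
\]
Here we used $\lambda=4\beta-3+\sigma$. Every factor of $X$ and $Y$ is at most one. Choose $n_1<n_2\le n_1+\N$ with $\rho_{n_1}=R$ and $j_{n_2}=R/q$. As $j_{n+1}\le\rho_{n+1}$, the factors of $X$ with $n_1\le n<n_2$ have product at most $j_{n_2}/\rho_{n_1}$. Together with $\rho_n\ge R/q$ this shows
\begin{equation}\label{eq:XY}
X\le1/q,\qquad Y\le\min(1,q/d).
\end{equation}

Let $U_0$ and $\beta_0$ be the values of $U$ and $\beta$ at the reference exponent
\[
\lambda_0=-\frac{(2-2\sigma)\N+\frac52}{V}<0 .
\]
One of the $\rho_n$ equals $R$ and the others are at least $R/q$. Therefore $\prod_n\rho_n^{\lambda_0}\le R^{\lambda_0\N}q^{-\lambda_0(\N-1)}$. From $M\ge4\N$ and $\N\ge2$ we get
\begin{equation}\label{eq:six}
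\begin{split}
2\beta_0M+\lambda_0M(\N-1)&=\frac{(3-\sigma)M}2+\lambda_0V\Big(1-\frac1{2\N}\Big)\\
&\ge4\N-\frac32-\sigma+\frac5{4\N}>6 .
\end{split}
\end{equation}
In particular $2\beta_0M>6$, so $Y^{(2\beta_0+\sigma)M}\le Y^{9/2}$. By Eqs.~(\ref{eq:XY}) and~(\ref{eq:six}),
\[
U_0^M\le R^{\lambda_0V}q^{-6}(q/d)^{9/2}.
\]
For general $\alpha$, put $\lambda'=\max(\lambda,\lambda_0)$. From $1\le j_nj_{n+1}k_n^2\le R^4$ we get $U\le U_0R^{(\lambda'-\lambda_0)\N}$. Combining this with \Eq{eq:Pupper} and $M\ge8$ yields
\begin{equation}\label{eq:WP}
W\,P(\tau)\lesssim\frac{R^{\lambda'V}}{(1+\tau R^{2\sigma-1})^2}\;(qd)^{-1/2}\prod_ny_n^{-4}.
\end{equation}

\paragraph{Number of configurations.}
Group the configurations into classes in which $R$, each $k_n$ and each $y_n$ lie in fixed intervals of the form $[2^l,2^{l+1})$. By \Eq{eq:cone},
\[
0<\zeta_n\lesssim k_n,\qquad0<\xi_n\le\sqrt8\,k_nK_n^2\lesssim k_n^{1-2\sigma}y_n^2 .
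\]
Within a class there are $\lesssim R$ choices of $j_1$. For each $n=1,\dots,\N-1$, Lemma~\ref{lem:lattice} leaves $\lesssim R^{2-2\sigma}y_n^2$ choices of $(j_{n+1}-j_n,k_n)$. Periodicity then fixes $x_\N$, and the bound on $\xi_\N$ leaves $\lesssim R^{(1-2\sigma)_+}y_\N^2$ choices of $k_\N$. Since
\begin{equation}\label{eq:nu}
1+(2-2\sigma)(\N-1)+(1-2\sigma)_+=\nu,
\end{equation}
a class has $\lesssim R^\nu\prod_ny_n^2$ elements.

\paragraph{Upper bound.}
We multiply this number by \Eq{eq:WP}. If $\Omega\ge\Omega_0$, then
\[
(qd)^{-1/2}\prod_ny_n^{-2}\le\Omega_0^{-1/4}d^{-1/4}\prod_ny_n^{-1}\le\Omega_0^{-1/4}\prod_n\Big(\frac{k_n}R\Big)^{1/(4\N)}y_n^{-1}.
\]
The sums over the classes of $k_n$ and $y_n$ are thus bounded geometric series. The sum over the classes of $R$ gives $\lesssim\Omega_0^{-1/4}I_J$ if $\lambda\ge\lambda_0$.

If $\lambda<\lambda_0$, we obtain the same bound with $\Gamma$ replaced by $\Gamma_0=\lambda_0V+\nu=(2\sigma-1)_+-\frac52$. In that case
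\[
r^{\Gamma_0}(1+\tau r^{2\sigma-1})^{-2}\le r^{\Gamma_0+2(1-2\sigma)_+}(1+\tau)^{-2}\le r^{-1/2}(1+\tau)^{-2}.
\]
The sum is then $\lesssim\Omega_0^{-1/4}(1+\tau)^{-2}$. This suffices, because the interval $1\le r\le2$ shows $I_J\gtrsim(1+\tau)^{-2}$.

\paragraph{Lower bound.}
Let $w=w_0r^{1-2\sigma}$, with $w_0=10^{-4}$ if $\sigma=0$ and $w_0=C_0$ otherwise. For $r$ larger than some $r_0(\sigma)\ge1$ we have $w\le10^{-4}r$ and $wr\ge C_0$. For $n=1,\dots,\N-1$ choose integers $(x_n,k_n)$ with
\[
\xi_n\in[w,2w],\qquad\zeta_n\in[r,2r].
\]
Choose also integers $j_1\in[r,2r]$ and $l\in[0,w]$, and set
\[
j_{n+1}=j_n+x_n\quad(n<\N),\qquad k_\N=l+\sum_{n<\N}k_n .
\]
The last slice returns from $j_\N$ to $j_1$, so $x_\N=\sum_{n<\N}x_n$. By Lemma~\ref{lem:lattice} and \Eq{eq:nu}, this defines $\gtrsim r^\nu$ configurations. All their spins lie in $[r/6,2\N r]$.

By linearity, $\xi_\N/(\N-1)\in[w,5w]$ and $\zeta_\N/(\N-1)\in[r,3r]$. \Eq{eq:cone} gives $\xi/\zeta\le K^2\le4\xi/\zeta$, and therefore
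\[
\frac w{3r}\le K_n^2\le\frac{20w}r<\frac1{18^2},\qquad K_nk_n^\sigma\ge6^{-\sigma}\sqrt{w_0/3}\ge\varepsilon
\]
on every slice. So the regulator equals one, and this remains true after a dilation.

Apply Lemma~\ref{lem:dilation} to each of these configurations. The resulting map is at most $T$-to-one. Its image consists of $\gtrsim r^\nu$ configurations with spins in $[r/6,2\N Tr]$, with $K_n\asymp r^{-\sigma}$ and with $F_n\ge\frac13$. By Lemmas~\ref{lem:amplitude} and~\ref{lem:heat} they contribute $\gtrsim h(r)$ to the state sum.

All terms of $Z_J$ are non-negative, and a configuration occurs in this construction for boundedly many dyadic $r$. Thus $Z_J\gtrsim\sum h(r)$, where the sum runs over dyadic $r\in[r_0,J/(2\N T)]$. For $J\ge J_0=4\N Tr_0$ this sum is not empty, and it omits a bounded number of terms at each end of $[1,J]$. It is therefore $\asymp I_J$.
\end{proof}

\subsection{The intermediate dimension}

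The integral $I_J$ is a superposition of the type studied in~\cite{COT}, with the squared lattice spacing $\ell=r^{1-2\sigma}$ in place of $r$. Its range is bounded by
\[
\ell_-=\min(1,J^{1-2\sigma}),\qquad\ell_+=\max(1,J^{1-2\sigma}).
\]
The function $\Ds^J$ may oscillate, so we define the height of a plateau by its logarithmic mean,
\begin{equation}\label{eq:mean}
\bar D(\tau_1,\tau_2)=\frac1L\int_{\tau_1}^{\tau_2}\Ds^J(\tau)\,\frac{\dd\tau}\tau=\frac2L\log\frac{Z_J(\tau_1)}{Z_J(\tau_2)},\qquad L=\log\frac{\tau_2}{\tau_1}.
\end{equation}

\begin{corollary}\label{cor:plateau}
Let $J\ge J_0$ and $0<\tau_1<\tau_2$.
\begin{enumerate}
\item[(a)] Any change of $(G,\bi,\Lambda)$ changes $\bar D(\tau_1,\tau_2)$ by $\lesssim1/L$.
\item[(b)] Let $\sigma\ne\frac12$ and $D_*=2\Gamma/(2\sigma-1)$. Up to an error $\lesssim L^{-1}\log(2+L)$,
\begin{equation}\label{eq:plateau}
\bar D(\tau_1,\tau_2)=\begin{cases}
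0,&\tau_2\le\ell_-,\\
\min\big(4,\max(0,D_*)\big),&\ell_-\le\tau_1<\tau_2\le\ell_+,\\
4,&\tau_1\ge\ell_+ .
\end{cases}
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
Replacing $Z_J$ by $I_J$ in \Eq{eq:mean} causes an error $\lesssim1/L$. Since $I_J$ does not contain the couplings, this proves (a). For (b), the substitution $\ell=r^{1-2\sigma}$ gives
\[
I_J(\tau)\asymp\int_{\ell_-}^{\ell_+}\frac{\dd\ell}\ell\;\ell^{-D_*/2}\min\big(1,\ell^2/\tau^2\big).
\]
The right side is constant for $\tau\le\ell_-$ and proportional to $\tau^{-2}$ for $\tau\ge\ell_+$. In between, we split the integral at $\ell=\tau$ and use $\ell_+/\ell_-\ge2^{|1-2\sigma|}>1$ to find
\[
I_J(\tau)\asymp\begin{cases}
\ell_+^{-D_*/2},&D_*<0,\\
1+\log(\ell_+/\tau),&D_*=0,\\
\tau^{-D_*/2},&0<D_*<4,\\
\tau^{-2}\big(1+\log(\tau/\ell_-)\big),&D_*=4,\\
\tau^{-2}\,\ell_-^{2-D_*/2},&D_*>4 .
\end{cases}
\]
The logarithmic terms change by at most a factor $1+L$ between $\tau_1$ and $\tau_2$.
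\end{proof}

For $\sigma=\frac12$, $I_J$ is proportional to $(1+\tau)^{-2}$ and there is no intermediate regime. Table~\ref{tab} lists three other cases. The last row proves \Eq{eq:estimate} for the model in which $K$ is cut off at a small constant, without any assumption on the Laplacian or the oscillations.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccc}
\hline
$\sigma$&range of the plateau&$D_*$&$\alpha_*$\\
\hline
$1$ (no regulator)&$J^{-1}\le\tau\le1$&$2+24\N^4(\alpha-\frac23)$&$2/3$\\
$1/3$&$1\le\tau\le J^{1/3}$&$(52-72\alpha)\N^4-8\N$&$13/18$\\
$0$&$1\le\tau\le J$&$2\big((9-12\alpha)\N^4-2\N\big)$&$3/4$\\
\hline
\end{tabular}
\caption{The intermediate regime for $M=\N^3$. The last column is the transition point found in Sec.~\ref{sec:limit}.}
\label{tab}
\end{table}

\subsection{Removing the cut-off}

We return to the unregulated model, $\sigma=1$. Here $\Gamma=(12\alpha-8)V+1$ and $D_*=2\Gamma$. The values $D_*=0$ and $D_*=4$ are reached at $\alpha_-$ and $\alpha_+$, where
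\begin{equation}
\alpha_\pm=\frac23\pm\frac1{12V}.
\end{equation}

The last assertion of Theorem~\ref{thm:main} identifies the relevant geometries. Up to an arbitrarily small fraction of the state sum, uniformly in $J$, all spins are comparable to $R$ and the integers $m_n$ of \Eq{eq:Pell} are bounded. Such frusta have height of order $R^{-1/2}$, and their Laplacian is of order $R$. \Eq{eq:estimate} assumes the order $1/R$. This description also yields pointwise results.

\begin{theorem}\label{thm:cutoff}
Let $\sigma=1$, and let $(G,\bi,\Lambda)$ be arbitrary.
\begin{enumerate}
\item[(a)] The partition function converges as $J\to\infty$ if and only if $\alpha<\alpha_-$.
\item[(b)] If $\alpha<\alpha_+$, then $Z_J(\tau)$ and $\Ds^J(\tau)$ converge for every $\tau>0$, and
\[
\lim_{\tau\to0}\frac{-2\log Z_\infty(\tau)}{\log\tau}=\max\Big(0,\;2+24V\big(\alpha-\tfrac23\big)\Big).
\]
\item[(c)] If $\alpha\ge\alpha_+$, then $\Ds^J(\tau)\to4$ as $J\to\infty$ for every $\tau>0$.
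\item[(d)] For every $\alpha$, $\Ds^J(\tau)\to4$ as $\tau\to\infty$, uniformly in $J\ge J_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use twice the fact that pointwise convergence of differentiable convex functions to a differentiable function implies convergence of their derivatives. Each $Z_J$ is convex, being the Laplace transform of a positive measure.

The sum $Z_J$ increases with $J$. By Theorem~\ref{thm:main} it stays bounded at $\tau=0$ exactly if $\Gamma<0$, and at $\tau>0$ exactly if $\Gamma<2$. This proves (a). For $\Gamma<2$ the limit is again a Laplace transform, hence smooth for $\tau>0$, so $\Ds^J$ converges. The exponent in (b) follows from Corollary~\ref{cor:plateau} with $\tau_2=1$, whose error is uniform in $J$.

For (c) and (d), fix $\Omega_0$ and consider the configurations with $\Omega<\Omega_0$. Their spins lie in $[R/\Omega_0,R]$, and $8^{-1/2}\le k_nK_n\le\Omega_0$. By Eqs.~(\ref{eq:vH}) and~(\ref{eq:ab}), the numbers $v_n/R$, $a_n/R^2$ and $b_n/R^2$ lie in a compact subset of $(0,\infty)$.

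On this compact family, \Eq{eq:comparison} gives $\omega_1(p)/R\ge c|p|^2$ and $\omega_i(p)/R\ge c$ for $i\ge2$, with $c=c(\Omega_0)>0$. The eigenvalue $\omega_1(0)=0$ is thus simple, with a uniform gap. Analytic perturbation theory shows that $\omega_1(p)/R$ is a uniformly positive definite quadratic form plus a uniform error $O(|p|^3)$. Rescale $p$ by $(\tau R)^{-1/2}$ in \Eq{eq:P}. By dominated convergence, $(\tau R)^2P(\tau)$ tends to the corresponding Gaussian integral as $\tau R\to\infty$, uniformly on the family. For fixed $s>0$ we conclude that
\begin{equation}\label{eq:ratio}
P(s\tau)/P(\tau)\to s^{-2}\qquad\text{as }\tau R\to\infty,\text{ uniformly for }\Omega<\Omega_0 .
\end{equation}

In the limit (d), $\tau R\ge\tau\to\infty$ for all configurations. In the limit (c), $Z_J(\tau)$ and $Z_J(s\tau)$ diverge, so the finitely many configurations with $R$ below any given bound are negligible. In both limits, the configurations with $\Omega\ge\Omega_0$ contribute a fraction $\lesssim\Omega_0^{-1/4}$ of $Z_J(\tau)$ and of $Z_J(s\tau)$. Since $\Omega_0$ is arbitrary, \Eq{eq:ratio} implies
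\[
Z_J(s\tau)/Z_J(\tau)\to s^{-2}\qquad\text{for every }s>0 .
\]
The left side is convex in $s$. Its derivative at $s=1$, which is $-\Ds^J(\tau)/2$, therefore tends to $-2$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{The limit of large periodicity}\label{sec:limit}

Let $M=\N^3$ with $\N$ even. We first determine the plateau~(\ref{eq:plateau}) at fixed $\N$ for $J\to\infty$, and then send $\N\to\infty$. From \Eq{eq:exponents},
\begin{equation}
\Gamma=12\N^4(\alpha-\alpha_*)+\nu,\qquad\alpha_*=\frac{9-\sigma}{12},\qquad1\le\nu\le2\N .
\end{equation}
A plateau strictly between zero and four requires $|\Gamma|<2$. For every $\sigma\ne\frac12$, its window therefore shrinks to $\alpha_*$, and the limiting plateau jumps there. The critical surface is a hyperplane of constant $\alpha$. Its location carries no information on $G$, $\bi$ or $\Lambda$.

For $\sigma<\frac12$, the transition is of the kind described in~\cite{ST,JST}. The large-scale dimension is four below $\alpha_*$ and zero above it.

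In the unregulated model, the large-scale dimension is four on both sides, by Theorem~\ref{thm:cutoff}. The transition takes place in the small-scale dimension, which tends to
\begin{equation}
0\quad\text{for }\alpha<\tfrac23,\qquad2\quad\text{for }\alpha=\tfrac23,\qquad4\quad\text{for }\alpha>\tfrac23 .
\end{equation}
The value two holds at every even $\N$, and it has a simple origin. At $\alpha=\frac23$ the envelope $\mathcal E$ of the relevant frusta is of order one at all scales. The Pell equations leave boundedly many choices per dyadic scale for the differences $j_{n+1}-j_n$ and for the $k_n$. Only the common shift of all $j_n$ is free, so $\Gamma=1$.

\subsection{Comparison with the numerical results}

At $\N=2$, the window of a reduced dimension is
\[
\tfrac{127}{192}<\alpha<\tfrac{129}{192},\qquad\text{or approximately}\qquad0.661<\alpha<0.672 .
\]
The windows reported in~\cite{JST} lie between $0.67$ and $0.71$, depending on $G$, while \Eq{eq:estimate} gives about $[0.72,0.73]$. At $\alpha=0.69$, where the dependence on $G$ and $\Lambda$ was displayed, Theorem~\ref{thm:cutoff} shows that $\Ds^J(\tau)\to4$ for all $\tau>0$. The reduction seen there is thus an effect of the finite cut-off.

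This does not conflict with the data themselves. Their cut-off is $J=134$ in our units, and our constants give no useful bound at that size. By reduction modulo $8$, the smallest value of $m$ in \Eq{eq:Pell} is $4$. Only three of its solutions fit below that cut-off, namely $(x,k)=(2,1)$, $(14,5)$ and $(82,29)$. A sum controlled by so few scales can plausibly be very sensitive to its phases. Two further observations of~\cite{JST} agree qualitatively with \Eq{eq:answer}: the flow has structure at diffusion times well below the smallest spin, and the dimension can increase with $\alpha$.

The couplings may still produce local features in the flow. By Corollary~\ref{cor:plateau}(a), however, the signed area between two flows, plotted against $\log\tau$, stays bounded over any range of scales.

\subsection{The role of the regulator}

The results for $\sigma=1$ describe the semi-classical model as it is defined in~\cite{JST}. They should not be read as a prediction for the exact amplitudes, for which stationary phase fails near $K=0$. The following argument, which is only heuristic, suggests which regulator is appropriate for them. Expanding \Eq{eq:S} gives
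\[
S=6\pi k-3\pi|j-j'|-8kK^3+O(kK^5).
\]
The two critical points of the vertex integral merge at $K=0$ and should be resolved only when $kK^3$ is large. At a fold caustic one expects the amplitude to saturate at $K\sim k^{-1/3}$, which corresponds to $\sigma=\frac13$. We therefore conjecture that the exact frustum amplitudes follow the second row of Table~\ref{tab}. For the regulated semi-classical amplitudes that row is proved above.

\section{Conclusions}\label{sec:conclusions}

We have determined the expected return probability of semi-classical spin foam frusta up to constant factors, for all even periodicities and uniformly in the couplings. Curvature oscillations change neither the intermediate dimension nor the transition point. Both are fixed by the face amplitude and by the weight of nearly degenerate frusta. Without a regulator, the transition lies at $\alpha=\frac23$, and the dimension there flows from four to two. With a constant cut on $K$, the earlier estimate~(\ref{eq:estimate}) gives the plateau exactly.

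The following questions are not settled by our method.
\begin{itemize}
\item \emph{Odd powers.} For odd $M$, which includes $M=\N^3$ at odd $\N$, the weights can change sign. The lower bound would then require control of cancellations.
\item \emph{Fine structure.} Inside the window we determine the plateau as a scaling exponent. As solutions of a Pell equation grow geometrically, we expect $\Ds(\tau)$ to keep oscillating around it when $\sigma=1$.
\item \emph{Order of limits.} Our constants depend on $\N$, so a joint limit of $\N$ and $J$ is not covered.
\item \emph{Quantum amplitudes and other Laplacians.} A proof of the conjecture above needs asymptotics of the exact vertex, so far evaluated at small spins~\cite{AGS}, which are uniform across the caustic. Other definitions of the dual lengths can also scale differently at small $K$ and change the plateau.
\end{itemize}

\end{document}
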